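# How much adjustment do the ADM equations need? A sharp nonlinear stability threshold for single black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments show that spherically symmetric ADM evolutions of an excised black hole can be stabilized by adding a multiple $\mu$ of the Hamiltonian constraint to one evolution equation. We prove this for the nonlinear equations, for small perturbations that need not satisfy the constraints, and we find the exact amount of adjustment required. With Dirichlet outer data, the black hole is exponentially stable for every position of the outer boundary if and only if $\mu\ge 1/2$ in ingoing Eddington–Finkelstein coordinates, and if and only if $\mu\ge3/4$ in Painlevé–Gullstrand coordinates. The maximal trumpet slicing needs no adjustment. For area-locking gauges, we also give a fully discrete scheme with an error bound that is uniform for all time.

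## I. INTRODUCTION

Most black hole simulations are free evolutions, in which the constraints are imposed only on the initial slice. Discretization errors move the fields off the constraint surface. A simulation can therefore be expected to last only if the black hole is stable among all solutions of the evolution equations, including the unphysical ones. This property depends on the formulation, the gauge and the boundary conditions.

For the standard Arnowitt–Deser–Misner (ADM) equations in spherical symmetry, Lehner, Huq and Garrison [1] obtained lasting evolutions on small domains. Kelly *et al.* [2] then added $-\mu\alpha H$ to the equation for the radial extrinsic curvature, where $\alpha$ is the lapse and $H$ the Hamiltonian constraint. They observed stable, convergent evolutions on large domains, in both ingoing Eddington–Finkelstein (iEF) and Painlevé–Gullstrand (PG) coordinates. A heuristic sign argument led them to $\mu\ge1$, although their runs were already stable near $\mu=0.5$.

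Analytical work on such adjustments has concentrated on constraint propagation. Detweiler [3] designed an adjustment that decreases a norm of the constraints, and Frittelli [4] studied the hyperbolicity of their propagation. Shinkai and Yoneda [5] examined the adjustment of Ref. [2] through local eigenvalues, whose relation to stability they left as a conjecture. Lindblom and Scheel [6] used energy norms to estimate growth rates in symmetric hyperbolic formulations. In harmonic-type gauges, constraint damping [7] has been established on Kerr–de Sitter and Kerr backgrounds [8,9], where it enters proofs of nonlinear stability. These theorems, like that of Ref. [10], require no symmetry. However, they do not address ADM evolutions off the constraint surface or artificial outer boundaries. On the discrete side, long-term stability is supported by computations [11,12], while error estimates such as Ref. [13] hold on a fixed time interval.

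Our objective is to determine when the adjustment of Ref. [2] works. We use its three gauges: exact lapse with area locking (EL+AL), ingoing null with area locking (IN+AL), and exact lapse with exact shift (EL+ES). Theorems 1 and 2 give the following.

| Slicing | Gauges | Nonlinearly stable for every outer radius |
|---|---|---|
| iEF | EL+AL, IN+AL | if and only if $\mu\ge1/2$ |
| PG | EL+AL, EL+ES | if and only if $\mu\ge3/4$ |
| maximal trumpet | EL+AL | if $\mu\ge0$ |

Theorem 3 adds convergence of a discretization on $0\le t<\infty$. To our knowledge, no nonlinear stability theorem, sharp threshold or time-uniform error bound was previously available for ADM free evolution of a black hole.

Section II sets up the problem, and Sec. III puts it in characteristic form. We prove stability in Sec. IV, instability below the threshold in Sec. V, and convergence in Sec. VI. Section VII contains concluding remarks.

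## II. THE ADJUSTED $\dot g$–$\dot K$ EQUATIONS

Let
$$ds^2=-\alpha^2dt^2+a^2(dr+\beta\,dt)^2+b^2d\Omega^2,\qquad K^i{}_j={\rm diag}(K_a,K_b,K_b).$$
A prime denotes $\partial_r$. Define
$$n=\alpha^{-1}(\partial_t-\beta\partial_r),\quad e=a^{-1}\partial_r,\quad A=e(\ln\alpha),\quad p=e(b),\quad q=bK_b,\quad N=1-p^2+q^2 .$$
The equations of Ref. [2] are
$$\begin{aligned}
n(a)&=-aK_a+a\beta'/\alpha,\qquad n(b)=-q,\\
n(K_a)&=-e(A)-A^2-2e(p)/b+(K_a+2K_b)K_a-\mu H,\\
n(K_b)&=-[e(p)+pA]/b+(1-p^2)/b^2+(K_a+2K_b)K_b .
\end{aligned}\tag{2.1}$$
The constraint quantities, which we do not assume to vanish, are
$$H=\frac{2[qK_a-e(p)]}{b}+\frac{N}{b^2},\qquad M=\frac ab\,[e(q)-pK_a].\tag{2.2}$$
Throughout, $\sigma=1-\mu$.

The domain is $r_e\le r\le r_o$, with $0<r_e<2m<r_o$. A stationary horizon-penetrating slicing of the Schwarzschild spacetime is given by smooth functions $\bar p,\bar q>0$ with $\bar p^2-\bar q^2=F\equiv1-2m/r$, through
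$$\bar\alpha=1/\bar a=\bar p,\quad \bar\beta=\bar p\bar q,\quad \bar b=r,\quad \bar K_a=\bar q',\quad \bar K_b=\bar q/r .$$
Stability will be decided by
$$f=\bar q/\bar p,\qquad \nu=-rf'/f .\tag{2.3}$$
The family $f=(2m/r)^\nu$, $\bar p^2=F/(1-f^2)$, with constant $\nu>0$, contains iEF ($\nu=1$) and PG ($\nu=1/2$).

No condition is imposed at $r_e$. At the outer boundary we require
$$a=\bar a,\qquad b=\bar b,\qquad K_b=\bar K_b\qquad(r=r_o).\tag{2.4}$$
The code of Ref. [2] also resets $K_a$ there. We shall see that this extra condition overdetermines the continuum problem.

Smooth initial data are *compatible* if (2.4) and all its time derivatives, computed from (2.1), hold initially. This is the case, for example, if the perturbation vanishes near $r_o$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_k$ for the Sobolev norm of order $k$. Positive constants $c,C$ may change from line to line.

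## III. CHARACTERISTIC FORM

Introduce $\ell_\pm=n\pm e$, $\omega_\pm=K_a\pm A$, $X=p+q$ and $Y=p-q$, so that $N=1-XY$. Encode the constraints in
$$U=\tfrac12b^2(H-2M/a),\qquad V=\tfrac12b^2(H+2M/a),\qquad E=U+V.$$
The definitions of $p,U,V$ amount to
$$e(b)=p,\qquad e(X)=K_aX+\frac{N-2U}{2b},\qquad e(Y)=-K_aY+\frac{N-2V}{2b}.\tag{3.1}$$
The equation for $a$ is equivalent to $[n,e]=An+K_ae$, that is,
$$[\ell_-,\ell_+]=\omega_+\ell_+-\omega_-\ell_- .\tag{3.2}$$
Applied to $b$, this gives $n(p)=-e(q)-qA+pK_a$. The equation for $K_b$ gives $n(q)=-e(p)-pA+qK_a+N/b$. Together with (3.1), these relations become
$$\begin{aligned}
\ell_+X&=\omega_-X+N/b, & \ell_-X&=-\omega_+X+2U/b,\\
\ell_+Y&=-\omega_-Y-2V/b, & \ell_-Y&=\omega_+Y-N/b,\\
\ell_+b&=Y, & \ell_-b&=-X .
\end{aligned}\tag{3.3}$$
The equation for $K_a$ becomes
$$\tfrac12(\ell_+\omega_++\ell_-\omega_-)=n(K_a)+e(A)=\omega_+\omega_-+(\sigma E-N)/b^2 .\tag{3.4}$$

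Now apply (3.2) to $X$. Since $\ell_-(N/b)=2(NX-UY)/b^2$, we find
$$2b^{-1}\ell_+U=X(\ell_+\omega_++\ell_-\omega_-)+2\omega_-\ell_-X+2NX/b^2 .$$
Substituting (3.3) and (3.4), and treating $Y$ in the same way, we obtain the exact propagation laws
$$\ell_+U=2\omega_-U+\sigma XE/b,\qquad \ell_-V=2\omega_+V-\sigma YE/b .\tag{3.5}$$

In each gauge, the remaining fields form a vector $z$ that is transported inward along a vector field $T$.

### A. Exact lapse + area locking

Here the background is arbitrary, and $\alpha=\bar\alpha$, $b=r$, $\beta=\alpha q$. Thus $a=1/p$ and $A=p\bar\alpha'/\bar\alpha$. Take $z=(X,Y,K_a)$ and $T=n$. Equations (3.3) and (3.4), with $e(p)$ eliminated by (3.1), express $Tz$ as a smooth function of $(r,z,U,V)$.

### B. Ingoing null + area locking

Here the background is iEF, and $\alpha=1/X$, $b=r$, $\beta=\alpha q$, $a=1/p$. By (3.1), the relation $A=-e(X)/X$ reads
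$$\omega_+=\frac{2U-N}{2rX}.$$
Take $z=(X,Y,\omega_-)$ and $T=\ell_-$. Equations (3.3) and (3.5) give $\ell_+\omega_+$ without derivatives. Hence (3.3) and (3.4) again express $Tz$ as a function of $(r,z,U,V)$.

### C. Exact lapse + exact shift

Here the background is PG, with $\alpha=1$, $\beta=\bar\beta$ and $A=0$. Take $z=(X,Y,K_a,a,b)$ and $T=n$, and use (3.3), (3.4) and the equation for $a$.

This gauge was classified as weakly hyperbolic in Ref. [2]. The missing eigenvector is recovered when $\alpha'=0$, which is the case we treat.

### D. The initial-boundary value problem

Condition (2.4) fixes $q$ at $r_o$. It also fixes $p$, because $0=\partial_tb=\beta ap-\alpha q$. There $\partial_t$ is proportional to $X\ell_++Y\ell_-$, so $\partial_tX=\partial_tY=0$ is equivalent to
$$X\omega_--Y\omega_++\frac Nb=-\frac{2YU}{bX},\qquad X^2V=Y^2U .\tag{3.6}$$
In each gauge, the first relation makes $K_a-\bar K_a$ a nonzero constant multiple of $U$. Fixing $K_a$ as well would therefore prescribe the outgoing field $U$.

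Put $v=(z-\bar z,V)$ and $y=(v,U)$. We have obtained
$$\partial_ty+\Lambda(r,y)\,y'=G(r,y),\qquad v(r_o)=\mathbf b\,U(r_o),\tag{3.7}$$
where $\Lambda$ is diagonal, $G(r,0)=0$, and $\mathbf b$ is a constant vector. In particular, the boundary condition is exactly linear.

For small $y$, all speeds of $v$ are negative. The background speed of $U$ is
$$\lambda_0=F/(1+f).$$
It vanishes only at the horizon, where $\lambda_0'=1/(4m)$.

**Lemma 1.** *A small smooth solution of (3.7) gives a solution of (2.1) and (2.4) if (3.1) holds initially. Without this assumption, it does so after a bounded crossing time.*

*Proof.* Let $\mathcal C=(\mathcal C_b,\mathcal C_X,\mathcal C_Y)$ be the left sides minus the right sides of (3.1). Equations (3.3) then hold with errors. If $T=n$, the $\ell_\pm$ equations acquire $\pm\mathcal C$. If $T=\ell_-$, only the $\ell_+$ equations change, by $2\mathcal C$.

Equation (3.4) holds up to undifferentiated terms linear in $\mathcal C$. So does (3.2). It is exact in EL+ES, and in the area-locking gauges one checks it on $t$ and $r$, using $[\ell_-,\ell_+]t=2e(\ln\alpha)/\alpha$ and $[\ell_-,\ell_+]r=\ell_-Y+\ell_+X$.

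Apply (3.2) to $(b,X,Y)$. The terms without $\mathcal C$ cancel, by (3.3) and the computation leading to (3.5). The differentiated errors sum to $2T\mathcal C$. Thus $T\mathcal C$ is linear and homogeneous in $\mathcal C$.

At $r_o$, the vector $X\ell_++Y\ell_-$ annihilates $(b,X,Y)$. By (3.6), this gives $2q\,\mathcal C=0$ if $T=n$, and $2X\mathcal C=0$ if $T=\ell_-$. Both claims follow by integration along $T$. ∎

For small fields, $\|y\|_k$ is equivalent to the norm of the perturbation that measures $(a,K_a)$ at order $k$ and $(b,p,q)$ at order $k+1$.

We use the standard local theory of diagonal quasilinear systems with noncharacteristic boundaries, at which incoming fields are prescribed in terms of outgoing ones [14]. For (3.7), it states that small smooth compatible data have a unique smooth solution, which continues as long as $\|y\|_2$ remains small.

## IV. STABLE ADJUSTED SYSTEMS

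In this section and the next, $p,q,X,Y$ denote background values. Write the linearization of (3.7) as $\partial_ty=\mathcal Ly=-\Lambda_0y'+G_0y$. Since $\bar\omega_+=X'$ and $\bar\omega_-=-Y'$, its constraint part is
$$\begin{aligned}
p^{-1}\partial_tU+YU'+2Y'U&=\sigma XE/r,\\
p^{-1}\partial_tV-XV'-2X'V&=-\sigma YE/r .
\end{aligned}\tag{4.1}$$
Multiply by $2\chi U$ and $2\chi V$, with a weight $\chi(r)>0$, and add. With $Z=U-V$, the result is
$$\partial_t\big[\chi(U^2+V^2)/p\big]+\big[\chi(YU^2-XV^2)\big]'=\chi\mathcal Q,\tag{4.2}$$
$$\mathcal Q=\Big(\frac{p\chi'}{\chi}-3p'+\frac{2\sigma p}{r}\Big)EZ-\frac12\Big(\frac{q\chi'}{\chi}-3q'\Big)(E^2+Z^2)+\frac{2\sigma q}{r}E^2 .$$
The choice $\chi=p^3r^{-2\sigma}$ removes the cross term and leaves
$$\mathcal Q=-\frac{q}{2r}\Big[3(\nu-2\sigma)E^2+(3\nu-2\sigma)Z^2\Big].\tag{4.3}$$
This identity yields the stability criterion.

**Theorem 1.** *In any of the three gauges of Sec. III, suppose that*
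$$2(1-\mu)\le\nu(r),\qquad 2(1-\mu)<3\nu(r)\qquad\text{on }[r_e,r_o].\tag{4.4}$$
*For each $k\ge2$ there are $\epsilon,c,C>0$ with the following property. All compatible data with $\|y(0)\|_k\le\epsilon$, whether or not they satisfy the constraints, have a unique smooth solution of (2.1) and (2.4) for all $t\ge0$, and*
$$\|y(t)\|_k\le C\,\mathrm e^{-ct}\|y(0)\|_k .$$

When $\nu>0$, condition (4.4) is simply $\mu\ge1-\frac12\min\nu$.

*Proof.* We first construct a strict linear energy and then estimate derivatives.

*Linear energy.* The flux in (4.2) points out of the domain at both ends. At $r_e$ this holds because $Y<0<X$. At $r_o$ we have $0<Y<X$, and (3.6) gives
$$YU^2-XV^2=Y(1-Y^3/X^3)\,U^2 .\tag{4.5}$$
By (4.4), $\mathcal Q\le-cZ^2$.

To control the other fields we add an exponential weight, as in Ref. [15]. All speeds of $v$ are negative, and $U=V+Z$. Therefore, for $L$ large, the bulk term in the balance law for $\mathrm e^{Lr}|v|^2$ is at most $\mathrm e^{Lr}(-|v|^2+CZ^2)$. Define a positive diagonal matrix $S(r)$ by
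$$y\cdot Sy=\chi(U^2+V^2)/p+\epsilon_0\,\mathrm e^{Lr}|v|^2 .$$
For small $\epsilon_0$, the total bulk term is negative definite:
$$(S\Lambda_0)'+SG_0+G_0^TS\le-c .\tag{4.6}$$
The added flux has the favorable sign at $r_e$ and is absorbed by (4.5) at $r_o$. Hence every smooth $y$ obeying the boundary condition satisfies
$$\langle Sy,\mathcal Ly\rangle\le-c\big(\|y\|^2+|y(r_e)|^2+|y(r_o)|^2\big).\tag{4.7}$$

*Time derivatives.* Suppose $\|y\|_k\le\delta$ on some time interval. By (3.7), all mixed derivatives of order at most $k$ are bounded in $L^2$ by $C\|y\|_k$. For $D=\partial_r^i\partial_t^j$ with $i+j\le k$, the product rule and Sobolev embedding give
$$\partial_tDy+(\Lambda-\Lambda_0)(Dy)'=D\mathcal Ly+O_{L^2}(\delta\|y\|_k).\tag{4.8}$$
Each $\partial_t^jy$ obeys the same linear boundary condition as $y$. Set $\mathcal E_0=\sum_{j\le k}\langle S\partial_t^jy,\partial_t^jy\rangle$. We integrate the term with $\Lambda-\Lambda_0$ by parts and absorb its boundary values by (4.7). This gives
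$$\dot{\mathcal E}_0\le-c\,\mathcal E_0+C\delta\|y\|_k^2 .$$

*Radial derivatives.* Time derivatives do not control $U'$ at the horizon, so we use the redshift effect there [16]. With $S_U$ the $U$ entry of $S$, define
$$\mathcal E_i=\sum_{j\le k-i}\int S_U(\partial_r^i\partial_t^jU)^2dr\quad(i\ge1),\qquad \mathcal N_i=\sum_{l\le i}\ \sum_{j\le k-l}\|\partial_r^l\partial_t^jy\|^2 .$$
For $i\ge1$ and $i+j\le k$, Eq. (4.8) with $D=\partial_r^{i-1}\partial_t^j$ implies
$$\|\Lambda_0\partial_r^i\partial_t^jy\|^2\le C\mathcal N_{i-1}+C\delta^2\|y\|_k^2 .\tag{4.9}$$
Only the speed of $U$ vanishes anywhere, so induction gives
$$\mathcal N_i\le C(\mathcal E_0+\dots+\mathcal E_i)+C\delta^2\|y\|_k^2 .$$

The function $W=\partial_r^i\partial_t^jU$ satisfies
$$\partial_tW+\Lambda_{UU}W'=\big[(G_0)_{UU}-i\lambda_0'\big]W+\mathcal R,$$
where $\|\mathcal R\|^2$ is bounded by the right side of (4.9). Multiply by $2S_UW$ and integrate. Both ends are outflow boundaries for $W$, and the $UU$ entry of (4.6) supplies damping. Moreover $-\lambda_0'\le C\lambda_0^2$, because $\lambda_0'>0$ at the only zero of $\lambda_0$. The term with $\lambda_0'$ is therefore bounded by (4.9), and
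$$\dot{\mathcal E}_i\le-c\,\mathcal E_i+C\sum_{l<i}\mathcal E_l+C\delta\|y\|_k^2 .$$

Choose $\eta>0$ small, and then $\delta$ small. The sum $\mathcal E=\sum_{i=0}^k\eta^i\mathcal E_i$ is equivalent to $\|y\|_k^2$ and obeys $\dot{\mathcal E}\le-c\,\mathcal E$. For small data this improves the assumption $\|y\|_k\le\delta$. Continuation and Lemma 1 complete the proof. ∎

Theorem 1 applies for $\mu\ge1/2$ in iEF coordinates and for $\mu\ge3/4$ in PG coordinates.

The maximal trumpet slicing [17] has $q=3\sqrt3\,m^2/(4r^2)$, with $p>0$ and $p'>0$ for $r>3m/2$. There $\nu=2+rp'/p>2$. The *unadjusted* equations in the EL+AL gauge are thus nonlinearly stable on this background whenever $3m/2<r_e<2m<r_o$.

## V. UNSTABLE ADJUSTED SYSTEMS

We now show that the criterion cannot be weakened.

**Theorem 2.** *Let $f=(2m/r)^\nu$ with constant $\nu>0$, and take any gauge of Sec. III that admits this background. Suppose $\mu<1-\nu/2$, so that $\kappa\equiv2\sigma/\nu>1$.*

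*(a) Assume that $\kappa$ is not an odd integer, and let $j$ be a positive zero of the Bessel function $J=J_{\sigma+1/2}$. For all sufficiently large $r_o$ there is a smooth constraint-violating mode $\mathrm e^{st}\phi(r)$ with $r_os\to ij$ and*
$${\rm Re}\,s=(1+o(1))\,\frac{2\sigma}{r_o}\Big(\frac{2m}{r_o}\Big)^{\nu}\ \frac{\int_0^1u^{-\nu}J(ju)^2du}{\int_0^1u\,J(ju)^2du}>0 .\tag{5.1}$$

*(b) If $\kappa>2$, there is a smooth growing constraint-violating mode for all $r_o$ sufficiently close to $2m$.*

*(c) In either case the black hole is nonlinearly unstable. For each $k\ge2$ there is $\delta_0>0$ such that some compatible data with arbitrarily small $\|y(0)\|_k$ evolve to $\|(U,V)\|\ge\delta_0$.*

Every $\kappa>1$ falls under (a) or (b). Stability for every $r_o$ is therefore equivalent to $\mu\ge1-\nu/2$. In the proof we set $2m=1$.

### A. Modes regular at the horizon

With $\partial_t=s$, system (4.1) has a regular singular point at $r=1$ and no other singular point in $r>0$. At $r=1$ we have $p^2=1/(2\nu)$, $X=2p$ and $Y'=1/(2p)$. The residue matrix for $(U,V)$ is thus
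$$\begin{pmatrix}\kappa-2-2s&\kappa\\0&0\end{pmatrix}.$$
The Frobenius method gives a solution, analytic for $r>0$, with $(U,V)(1)=(\kappa,\,2s+2-\kappa)$. It is meromorphic in $s$, with poles only where $\kappa-2-2s$ is a positive integer.

Let $B(r,s)=X^2V-Y^2U$. Any zero of $B(r_o,\cdot)$ gives a mode of (3.7), since the $z$ components are found by integrating a nonsingular linear equation inward from $r_o$. The linearization of the proof of Lemma 1 shows that it is also a mode of the ADM equations.

If $\kappa>2$, the function $B(1,s)=X(1)^2(2s+2-\kappa)$ has a simple zero at $s=\kappa/2-1>0$, which is not a pole of the solution. The implicit function theorem proves (b).

### B. Large domains

For $r>1$ define
$$x=\tfrac12(r^\nu-r^{-\nu}),\qquad \rho=(2x)^{-\kappa},\qquad \gamma=\frac{2\sigma}{rx},\qquad \theta=\int_2^r\frac fF\,dr,$$
$$P=\mathrm e^{s\theta}(X^2V-Y^2U),\qquad Q=\rho\,\mathrm e^{s\theta}(X^2V+Y^2U).$$
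Multiply the two equations (4.1) by $Y$ and $-X$. Using $1/(pY)=(1+f)/F$ and $1/(pX)=(1-f)/F$, we obtain
$$P'=\frac{sQ}{F\rho},\qquad Q'=\rho\Big(\frac sF-\gamma\Big)P .\tag{5.2}$$
The boundary condition is $P(r_o)=0$. At large $r$, $\rho\sim r^{-2\sigma}$ and $\gamma\sim4\sigma r^{-1-\nu}$.

*Zero frequency.* Multiply the Frobenius solution by a power of $s$ so that it is holomorphic and nontrivial at $s=0$. At $s=0$, $P$ is constant and
$$Q=Q_\infty+P\int_r^\infty\rho\gamma\,dr .$$
We claim that $Q_\infty\ne0$. Otherwise $P\neq0$, and
$$\psi(x)\equiv\frac{Q}{\rho P}=\kappa\int_1^\infty\frac{\tau^{-\kappa-1}\,d\tau}{\sqrt{1+x^2\tau^2}}$$
extends analytically across $x=0$. It satisfies $x\,d\psi/dx-\kappa\psi=-\kappa(1+x^2)^{-1/2}$. Since $\kappa$ is not odd, its odd Taylor coefficients vanish, so it is analytic in $x^2$.

However, its $l$th derivative with respect to $x^2$ is a nonzero multiple of
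$$\int_1^\infty\tau^{2l-\kappa-1}(1+x^2\tau^2)^{-l-1/2}d\tau .$$
This diverges as $x\to0$ once $2l\ge\kappa$, which proves the claim.

*Scaling limit.* Put $s=\zeta/r_o$, with $\zeta$ in a bounded set. The constants below do not depend on $r_o$. Eliminating $P$ from (5.2) gives
$$Q(r)=Q(2)+P(2)\int_2^r\rho\Big(\frac sF-\gamma\Big)dr_1+\int_2^r\mathcal K(r,r_2)Q(r_2)\,dr_2,$$
$$\mathcal K(r,r_2)=\frac{s}{F(r_2)}\int_{r_2}^r\frac{\rho(r_1)}{\rho(r_2)}\Big(\frac sF-\gamma\Big)(r_1)\,dr_1 .$$
Since $\rho$ decreases and $\gamma$ is integrable on $[2,\infty)$, we have $|\mathcal K|\le C/r_o$. Gronwall's inequality gives
$$|Q|\le C,\qquad |P(r)-P(2)|\le Cr^{1+2\sigma}/r_o\qquad(2\le r\le r_o).\tag{5.3}$$

Set $r=r_ou$ and let $r_o\to\infty$, with $\zeta$ convergent. For each $u>0$, the inhomogeneous term tends to $Q_\infty$, because $r_o^{-1}\int_2^{r_o}\rho\,dr\to0$. The kernel $r_o\mathcal K$ tends boundedly to $\zeta^2\int_{u_2}^u(u_2/u_1)^{2\sigma}du_1$. Dominated convergence in the Volterra series yields
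$$Q\to Q_\infty\hat Q(u),\qquad r_o^{-2\sigma}P\to Q_\infty\hat P(u),$$
where
$$\partial_u\hat P=\zeta u^{2\sigma}\hat Q,\qquad \partial_u\hat Q=\zeta u^{-2\sigma}\hat P,\qquad \hat P(0)=0,\quad \hat Q(0)=1 .$$
For $\zeta\ne0$, $\hat P$ is a nonzero multiple of $u^{\sigma+1/2}J(-i\zeta u)$.

The convergence at $u=1$ holds along every convergent sequence of $\zeta$, so it is locally uniform in $\zeta$. By Hurwitz's theorem, $P(r_o)=0$ has roots with $r_os\to ij$.

*Growth rate.* For such a root, integrate ${\rm Re}(PQ^*)'$ using (5.2):
$${\rm Re}\,s\int_2^{r_o}\Big(\frac{|Q|^2}{\rho}+\rho|P|^2\Big)\frac{dr}F=\int_2^{r_o}\rho\gamma|P|^2dr-{\rm Re}(PQ^*)(2).\tag{5.4}$$
The last term is bounded. By (5.3) and dominated convergence, the integral on the right is asymptotic to
$$4\sigma|Q_\infty|^2\,r_o^{2\sigma-\nu}\int_0^1u^{-2\sigma-1-\nu}|\hat P|^2du .$$
It dominates the bounded terms precisely because $2\sigma>\nu$.

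For $\zeta=ij$, integrating $\partial_u(\hat P\hat Q^*)$ shows that $\int_0^1u^{2\sigma}|\hat Q|^2du=\int_0^1u^{-2\sigma}|\hat P|^2du$. The integral on the left of (5.4) is therefore asymptotic to
$$2|Q_\infty|^2\,r_o^{1+2\sigma}\int_0^1u^{-2\sigma}|\hat P|^2du .$$
The quotient is (5.1), which proves (a).

### C. Nonlinear instability

We follow Grenier's method of high-order approximate solutions [18]. Fix $r_o$ and a mode $\mathrm e^{s_*t}\phi$ with $\Gamma={\rm Re}\,s_*>0$.

For any $\varphi$ analytic on $[r_e,r_o]$, the equation $(s-\mathcal L)\phi_s=\varphi$ has a solution that obeys the boundary condition, is analytic in $r$, and is meromorphic in $s$. To construct it, take a Frobenius particular solution for $(U,V)$, add a multiple of the homogeneous solution to satisfy (3.6), and integrate for $z$. This is possible because $B(r_o,\cdot)\not\equiv0$: by (4.2) and (4.5), there are no modes with large ${\rm Re}\,s$.

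It follows that $(\partial_t-\mathcal L)y=t^l\mathrm e^{s_1t}\varphi$ has the solution
$$l!\ {\rm Res}_{s=s_1}\ \mathrm e^{st}(s-s_1)^{-l-1}\phi_s ,$$
which is $\mathrm e^{s_1t}$ times a polynomial in $t$ with coefficients analytic in $r$.

Start from $y_1={\rm Re}(\mathrm e^{s_*t}\phi)$, with the phase chosen so that its constraint part is nonzero. Expand (3.7) in powers of $y$ and solve order by order with the formula above. The term $y_l$ is $O(\mathrm e^{l\Gamma t})$ as $t\to-\infty$, up to powers of $|t|$. The sum $y_{\rm app}=y_1+\dots+y_{l_0}$ obeys the boundary condition exactly. Its residual is $O(\mathrm e^{l_0\Gamma t})$, with all derivatives.

Let $y^\tau$ equal $y_{\rm app}$ for $t\le\tau$. For later times, let it solve (3.7) with this residual as a source, switched off smoothly during $[\tau,\tau+1]$.

Apply the estimates of Sec. IV to $\tilde y=y^\tau-y_{\rm app}$. The boundary terms keep their sign for every $\mu$, and the bulk terms are now bounded in absolute value. While $\|\tilde y\|_k$ is small, and $t$ is so negative that $y_{\rm app}$ is small with $k+1$ derivatives, we obtain
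$$\dot{\mathcal E}[\tilde y]\le2C_0\,\mathcal E[\tilde y]+C\mathrm e^{2l_0\Gamma t},\qquad \|\tilde y\|_k^2\le C\big(\mathcal E[\tilde y]+\mathrm e^{2l_0\Gamma t}\big).$$
Here $C_0$ does not depend on $l_0$, and no constant depends on $\tau$.

Choose $l_0\ge2$ with $l_0\Gamma>C_0$. Gronwall's inequality and continuation give $\|\tilde y\|_k\le C\mathrm e^{l_0\Gamma t}$ up to a time independent of $\tau$. The function $\mathrm e^{-\Gamma t}y_1$ is periodic or constant in $t$. We can thus fix a very negative $t_0$ at which the constraint part of $y_1$ dominates all other terms. Then $y^\tau$ has $\|(U,V)(t_0)\|\ge\delta_0>0$, independently of $\tau$.

By Lemma 1, $y^\tau$ solves the ADM equations from one crossing time after $\tau+1$ onward. Its size at that moment is $O(\mathrm e^{\Gamma\tau})$. Letting $\tau\to-\infty$ and translating time proves (c). ∎

## VI. CONVERGENCE FOR ALL TIMES

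We now discretize the area-locking systems, with no constraint enforcement and no subtraction of the exact solution. Let $g=(a,K_b)$ and $w=(a',K_b',K_a)$. Differentiating the equations for $g$ once in $r$ gives
$$\partial_tw+\mathsf A(r,g)\,w'=\mathsf B(r,g,w),\qquad g=\bar g(r_o)-\int_r^{r_o}(w_1,w_2)\,dr .\tag{6.1}$$
Let $z_3$ be the third component of $z$. For fixed $(r,g)$, the map $w\mapsto(z_3,V,U)$ is affine and invertible, and by Sec. III it diagonalizes $\mathsf A$. At $r_o$, let $\hat w$ be the vector that satisfies (3.6) and has the same $U$ as $w(r_o)$.

We use a discontinuous Galerkin method. Let $\mathbb V_h$ consist of the $\mathbb R^3$-valued piecewise polynomials of degree at most $d$ on a uniform mesh of width $h$, and let $\Pi$ be the $L^2$ projection onto it. At interior nodes, $\{\cdot\}$ is the average and $[\cdot]$ is the right value minus the left value. Define $\mathcal F(w)\in\mathbb V_h$ by
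$$\begin{aligned}
\langle\phi,\mathcal F(w)\rangle={}&\sum_{\rm cells}\int\phi\cdot(\mathsf B-\mathsf Aw')\,dr-\sum_{\rm nodes}\big(\{\phi\}\cdot\mathsf A[w]+[\phi]\cdot[w]\big)\\
&-\phi\cdot\mathsf A(\hat w-w)\big|_{r_o}
\end{aligned}\tag{6.2}$$
for all $\phi\in\mathbb V_h$. Time stepping is by the twice-iterated Crank–Nicolson method [19]:
$$w^{l+1}=w^l+\Delta t\,\mathcal F\Big(w^l+\tfrac{\Delta t}2\mathcal F\big(w^l+\tfrac{\Delta t}2\mathcal F(w^l)\big)\Big).$$

**Theorem 3.** *Assume (4.4) in either area-locking gauge, and let $d\ge2$. There are $h_0,\epsilon,c,C>0$ such that, if $h\le h_0$, $\Delta t\le\epsilon h$, and $w^0\in\mathbb V_h$ satisfies $\|w^0-\bar w\|\le\epsilon h$, then*
$$\|w^l-\bar w\|\le C\big(\mathrm e^{-cl\Delta t}\|w^0-\bar w\|+h^d\big)\qquad\text{for all }l\ge0 .$$

In particular, for $w^0=\Pi\bar w$, the $L^2$ errors in the ADM fields and in both constraints remain $O(h^d)$ for all time.

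*Proof.* Let $\mathcal B(\xi,\phi)$ be the linearization of the right side of (6.2) at $\bar w$. It is defined for piecewise $H^1$ functions, and it determines an operator $L_h$ on $\mathbb V_h$. Put $\mathsf A_0=\mathsf A(r,\bar g)$.

*Energy with jumps.* A perturbation $\xi$ of $w$ determines a linearized $y$ through (6.1). Thus $\langle Sy,y\rangle=\langle\mathcal S\xi,\xi\rangle$ for a symmetric operator $\mathcal S$, and this form is equivalent to $\|\xi\|^2$.

We have $\mathcal S=S_0(r)+\mathcal S_1$. The matrix $S_0$ is positive, and $S_0\mathsf A_0$ is symmetric. Every term of $\mathcal S_1$ contains an integration, so $\mathcal S_1$ maps $L^2$ boundedly into $H^1$.

Let $\eta=\hat\xi-\xi(r_o)$. Cellwise integration by parts gives
$$\mathcal B(\xi,\mathcal S\xi)=\mathcal G\big(\xi,\hat\xi,\xi(r_e)\big)-\sum_{\rm nodes}[\xi]\cdot S_0[\xi]+\tfrac12\,\eta\cdot S_0\mathsf A_0\eta .$$
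Here $\mathcal G$ is the sum of a bounded quadratic form in $\xi\in L^2$ and the end terms
$$\big(\tfrac12S_0\xi+\mathcal S_1\xi\big)\cdot\mathsf A_0\xi\,\big|_{r_e}-\big(\tfrac12S_0\hat\xi+\mathcal S_1\xi\big)\cdot\mathsf A_0\hat\xi\,\big|_{r_o}.$$
It is therefore continuous on $L^2\times\mathbb R^3\times\mathbb R^3$.

For smooth $\xi$ obeying the boundary condition, $\mathcal G=\langle Sy,\mathcal Ly\rangle\le-c\|\xi\|^2$ by (4.7). Smooth functions with prescribed end values are dense in $L^2$, so this bound on $\mathcal G$ holds in general. The vector $\eta$ has only components of negative speed. With $\mathcal J^2=\sum|[\xi]|^2+|\eta|^2$, we conclude that
$$\mathcal B(\xi,\mathcal S\xi)\le-c\,(\|\xi\|^2+\mathcal J^2).\tag{6.3}$$

*Projection.* Let $\xi\in\mathbb V_h$ and $\varrho=(1-\Pi)\mathcal S\xi$. Approximating $S_0$ and $\mathcal S_1\xi$ by constants on each cell gives
$$\sum_{\rm cells}\sup|\varrho|^2\le Ch\|\xi\|^2 .$$
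Since $\varrho$ is orthogonal to $\mathbb V_h$, we may subtract a cellwise constant from $\mathsf A_0$ in $\int\varrho\cdot\mathsf A_0\xi'$. The cellwise inverse inequality $\|\xi'\|\le Ch^{-1}\|\xi\|$ then gives
$$|\mathcal B(\xi,\varrho)|\le Ch\|\xi\|^2+Ch^{1/2}\|\xi\|\mathcal J .$$
For small $h$, this is absorbed by (6.3). Together with the inverse inequalities, we obtain
$$\langle\mathcal S\xi,L_h\xi\rangle=\mathcal B(\xi,\Pi\mathcal S\xi)\le-c\|\xi\|^2,\qquad \|L_h\|\le C/h .\tag{6.4}$$

*Time stepping.* We use the numerical-range approach of Tadmor [20]. The amplification polynomial is $\pi(\zeta)=1+\zeta+\zeta^2/2+\zeta^3/4$. For real $|u|\le2$,
$$|\pi(iu)|^2=1-u^4/4+u^6/16\le1 .$$
Near zero, the logarithmic derivative of $\pi$ has real part at least $1/2$. Hence $|\pi(\zeta)|\le \mathrm e^{{\rm Re}\,\zeta/2}$ on a small left half-disk.

By (6.4), for small $\epsilon$, the numerical range of $\Delta tL_h$ in the $\mathcal S$ product lies in that half-disk and has real part at most $-c\Delta t$. The Crouzeix–Palencia theorem [21] bounds the norm of any polynomial of an operator by $1+\sqrt2$ times its maximum modulus on the numerical range. Therefore
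$$\|\pi(\Delta tL_h)^l\|\le C\mathrm e^{-cl\Delta t}.\tag{6.5}$$

*Nonlinear terms.* We have $\mathcal F(\bar w)=0$. Polynomial approximation and the inverse inequalities give, for $\xi\in\mathbb V_h$ with $\|\xi\|\le h$,
$$\|\mathcal F(\Pi\bar w+\xi)-L_h\xi\|\le C\big(h^d+h^{-1}\|\xi\|^2\big).$$
Thus $\xi^l=w^l-\Pi\bar w$ satisfies
$$\xi^{l+1}=\pi(\Delta tL_h)\xi^l+\Delta t\,O\big(h^d+h^{-1}\|\xi^l\|^2\big)$$
as long as $\|\xi^l\|\le\epsilon_1h$, with $\epsilon_1$ small. Duhamel's formula, (6.5) and the discrete Gronwall inequality give
$$\|\xi^l\|\le C\big(\mathrm e^{-cl\Delta t}\|\xi^0\|+h^d\big).$$
Since $d\ge2$, this stays below $\epsilon_1h$ when $\epsilon$ and $h_0$ are small. Induction on $l$ completes the proof. ∎

## VII. CONCLUSIONS

The adjustment needed by the spherically symmetric ADM equations is set by the slicing, through the exponent $\nu$ of (2.3). For constant $\nu>0$, the black hole is nonlinearly stable on every domain exactly when $\mu\ge1-\nu/2$. The iEF value $1/2$ agrees with the value that Ref. [2] found to suffice numerically. The unadjusted equations are unstable on all large iEF and PG domains, yet stable on the maximal trumpet.

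These results concern small spherical perturbations, and the constants depend on the domain. The threshold is sharp for the boundary condition (2.4); other outer conditions may have different thresholds. Theorem 3 applies to the scheme (6.2), and does not cover the finite differences of Ref. [2]. We have not treated the weakly hyperbolic EL+ES system with nonconstant lapse.
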